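\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\operatorname{Cay}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Lowest lifts, retractions and weakly modular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel and Huang showed that a lattice with a cofinal increasing action of $\Z$ yields two weakly modular graphs, one on the lattice and one on its quotient. They deduced that Euclidean buildings of type $\widetilde A_n$ are weakly modular. We give short proofs of these three results. For the quotient, a single computation gives both the triangle and the quadrangle condition. The graph on a lattice $L$ is the quotient graph of $L\times\Z$, so it needs no separate argument. For buildings, one retraction reduces the question to an apartment, and no order on the building is required.
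\end{minipage}
\end{center}

{\let\thefootnote\relax\footnotetext{{\bf Keywords}: weakly modular graphs, lattices, Euclidean buildings, Garside groups. {\bf AMS codes}: 05C12, 20E42, 20F36, 20F65}}

\medskip

Weak modularity is a condition on the spheres of a graph which is shared by median, bridged and Helly graphs, and which plays the role of non-positive curvature in metric graph theory. The memoir \cite{CCHO} develops this point of view. Munro \cite{Mun} checked the condition for the Coxeter complexes of type $\widetilde A_n$ and for buildings of type $\widetilde A_3$, and conjectured it for buildings of type $\widetilde A_n$ in all dimensions. His conjecture was settled by Haettel and Huang \cite[Theorem~5.1]{HH}.

\begin{mthm}[Theorem~\ref{thm:building}]\label{main:building}
Every Euclidean building of type $\widetilde A_n$ has a weakly modular $1$-skeleton.
\end{mthm}

They derive it from the first of two general theorems about lattices \cite[Theorems~2.1 and~3.1]{HH}, which we state together. The terms are defined in Section~\ref{subsec:lattices}.

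\begin{mthm}[Theorems~\ref{thm:quotient} and~\ref{thm:lattice}]\label{main:lattice}
Let $L$ be a lattice with a diagonal action of $\Z$. Then the graph $X(L)$ on $L/\Z$ and the graph $\Gamma(L)$ on $L$ are weakly modular.
\end{mthm}

The purpose of this article is to simplify the proofs of Theorems~\ref{main:building} and~\ref{main:lattice}. The same arguments give the stronger triangle and quadrangle conditions recorded at the end of \cite[Section~2]{HH}. The only earlier proofs we know are those of \cite{HH}, and ours differ from them in three ways.

\begin{itemize}
\item For $X(L)$, the proof in \cite{HH} chooses and adjusts lifts to $L$ separately for triangles, for quadrangles and for cliques. We lift every vertex once, as low as possible above a base point. All three configurations then satisfy the same inequality, and one meet finishes the proof.
\item For $\Gamma(L)$, the proof in \cite{HH} takes five further lemmas, including a six-case study of local quadrangles and a proof of simple connectivity, and concludes with the local-to-global theorem \cite[Theorem~3.1]{CCHO}. We replace all of this by the isomorphism $\Gamma(L)\cong X(L\times\Z)$.
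\item For buildings, \cite{HH} relies on Hirai's theorem \cite{Hir} that every building of type $\widetilde A_n$ is the quotient of a lattice. We use only apartments and retractions. Together with a few lines of computation in $\Z^{n+1}$, this proves Theorem~\ref{main:building} with no lattice theory at all, see the remark in Section~\ref{subsec:buildings}.
\end{itemize}

Several ingredients are borrowed. The meet which produces the common neighbour in Section~\ref{sec:quotient} is the one in \cite[Lemma~2.4]{HH}, and our Lemma~\ref{lem:lifts}(2) is a form of their distance formula, proved with the usual greedy path. In a Garside group, lowest lifts are the coset representatives of infimum zero, whose behaviour along edges goes back to Bestvina \cite[Lemma~3.4]{Bestvina}; see also \cite[Section~2]{CW}. Adding a factor $\Z$ and dividing by the diagonal is how $L^\natural$-convexity is reduced to $L$-convexity in discrete convex analysis \cite{Mur}. Finally, Munro \cite{Mun} already found the relevant vertices in the Coxeter complex, and noted that the triangle condition passes from apartments to buildings. What we add to his approach is that the quadrangle condition passes too, if one centres a retraction at the vertex that should close the quadrangle.

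\medskip

As an illustration, we recover the application to Garside groups given in \cite{HH}.

\begin{mthm}[Theorem~\ref{thm:garside}]
The (weak) Cayley graph of a (weak) Garside group with respect to the simple elements is weakly modular, and so is its quotient by the Garside element.
\end{mthm}

We do not revisit the other topics of \cite{HH}, such as the construction of lattices from Artin complexes and arc complexes, or the exotic Garside groups.

\tableofcontents

\section{Preliminary}

\subsection{Weakly modular graphs}

Graphs are simplicial, and need not be locally finite. We write $d$ for the path metric, and $S_k(x)$ for the set of vertices at distance $k$ from a vertex $x$. A connected graph is \emph{weakly modular} if, for all $x$ and all $k\geq 1$, two vertices $y,z\in S_k(x)$ have a common neighbour in $S_{k-1}(x)$ in each of the following situations:
\begin{enumerate}
\item (\emph{triangle condition}) $y$ and $z$ are adjacent;
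\item (\emph{quadrangle condition}) $y$ and $z$ have a common neighbour in $S_{k+1}(x)$.
\end{enumerate}

Say that a vertex $w$ \emph{dominates} a set $Y$ of vertices if $d(w,y)\leq 1$ for all $y\in Y$. The stronger conditions considered in \cite{HH} ask the following, for all $x$ and all $k\geq 1$.
\begin{itemize}
\item[(T)] Every nonempty clique $Y\subset S_k(x)$ is dominated by a vertex of $S_{k-1}(x)$.
\item[(Q)] For every $t\in S_{k+1}(x)$, the set $Y$ of all neighbours of $t$ in $S_k(x)$ is dominated by a vertex of $S_{k-1}(x)$, and also by a vertex of $Y$.
\end{itemize}
Clearly a connected graph with (T) and (Q) is weakly modular.

\subsection{Lattices and diagonal actions}
\label{subsec:lattices}

A \emph{lattice} is a poset $L$ in which any two elements $a,b$ have a meet $a\wedge b$ and a join $a\vee b$. We write $[a,b]=\{c\in L \mid a\leq c\leq b\}$. A \emph{diagonal action} on $L$ is an action of $\Z$ by order automorphisms, written $a\mapsto a+k$, such that $a\leq a+1$ for all $a$, and such that
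\begin{equation}\label{eq:cofinal}
\text{for all $a,b\in L$ there is $k\geq 0$ with } a-k\leq b\leq a+k.
\end{equation}
Being order automorphisms, the maps $a\mapsto a+k$ preserve meets. A diagonal action defines two graphs.
\begin{itemize}
\item The vertices of $\Gamma(L)$ are the elements of $L$. Distinct vertices $a,b$ are adjacent if $b\in[a,a+1]$ or $a\in[b,b+1]$.
\item The vertices of $X(L)$ are the orbits of $\Z$ in $L$, and the elements of an orbit are called its \emph{lifts}. Distinct vertices $v,w$ are adjacent if they have lifts $a,b$ with $b\in[a,a+1]$.
\end{itemize}
The second relation is symmetric, because $b\in[a,a+1]$ implies $a+1\in[b,b+1]$. By translating, one may take for $a$ any prescribed lift of $v$.

We call $L$ \emph{conditionally complete} if every nonempty subset with an upper bound has a join. In that case every nonempty subset with a lower bound has a meet, namely the join of its lower bounds. This is a standing assumption in \cite{HH}. We use it only for (T) and (Q).

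\subsection{Buildings and retractions}
\label{subsec:prelim_buildings}

Let $n\geq 1$. The Coxeter complex $\Sigma$ of type $\widetilde A_n$ is the flag complex on $\Z^{n+1}/\Z(1,\dots,1)$ in which two distinct classes are adjacent if they have representatives differing by a vector of $\{0,1\}^{n+1}$ (see for instance \cite[Section~2.3]{Hir}). Thus its $1$-skeleton is $X(\Z^{n+1})$, where $\Z^{n+1}$ has the product order and $\Z$ acts by adding multiples of $(1,\dots,1)$. This lattice is conditionally complete.

A \emph{Euclidean building of type $\widetilde A_n$} is a simplicial complex $B$ covered by subcomplexes isomorphic to $\Sigma$, the \emph{apartments}, subject to two axioms. Any two simplices lie in a common apartment, and any two apartments containing them are related by an isomorphism fixing both simplices pointwise. We assume neither thickness nor local finiteness. Maximal simplices are called \emph{chambers}.

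We quote one basic consequence of the axioms \cite[Section~4.4]{AB}. Given a chamber $C$ in an apartment $A$, there is a simplicial map $\rho_{A,C}\colon B\to A$ which is the identity on $A$, and which maps every apartment containing $C$ isomorphically onto $A$.

\section{Lowest lifts show that the quotient is weakly modular}
\label{sec:quotient}

Let $L$ be a lattice with a diagonal action.

\begin{thm}\label{thm:quotient}
The graph $X(L)$ is weakly modular. If $L$ is conditionally complete, then $X(L)$ satisfies \textup{(T)} and \textup{(Q)}.
\end{thm}

If $a+1=a$ for some $a$, then $L=\{a\}$ by \eqref{eq:cofinal}, and there is nothing to prove. So we assume that $a<a+1$ for all $a$.

Fix a vertex $x$ of $X(L)$ and a lift $o$ of $x$. The lifts of a vertex $v$ form a chain $\dots<b-1<b<b+1<\cdots$. By \eqref{eq:cofinal}, some of them are $\geq o$ and some are $\leq o-1$. Hence there is a least lift of $v$ which is $\geq o$. We call it the \emph{lowest lift} of $v$ and denote it by $\hat v$. Note that $\hat x=o$. The theorem will follow from Lemma~\ref{lem:lifts} below.

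\begin{lem}\label{lem:lifts}
Let $v,w$ be vertices of $X(L)$, and let $k\geq 0$.
\begin{enumerate}
\item If $v$ and $w$ are adjacent, then $\hat w\leq\hat v+1$.
\item We have $d(x,v)\leq k$ if and only if $\hat v\leq o+k$. In particular, $X(L)$ is connected.
\item If $v\in S_k(x)$ and $w\in S_{k+1}(x)$ are adjacent, then $\hat v\leq \hat w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b$ be a lift of $w$ in $[\hat v,\hat v+1]$. Since $b\geq o$, we have $\hat w\leq b\leq \hat v+1$.

(2) If $d(x,v)\leq k$, apply (1) along a shortest path from $x$ to $v$. Conversely, suppose that $\hat v\leq o+k$, and set $a_i=\hat v\wedge(o+i)$. Then $a_0=o$, $a_k=\hat v$ and
\[ a_i\leq a_{i+1}\leq(\hat v+1)\wedge(o+i+1)=a_i+1, \]
so $d(x,v)\leq k$. Connectedness now follows from \eqref{eq:cofinal}.

(3) Take $b$ as in (1). If $\hat w\neq b$, then $\hat w\leq b-1\leq\hat v\leq o+k$, so $d(x,w)\leq k$ by (2), which is false. Hence $\hat w=b\geq \hat v$.
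\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Let $k\geq 1$, and let $Y\subset S_k(x)$ be a nonempty set which either is a clique, or consists of neighbours of a vertex $t\in S_{k+1}(x)$. Assume that $Y$ is finite or that $L$ is conditionally complete, so that $m=\bigwedge_{z\in Y}\hat z$ exists. We have
\[ \hat y\leq \hat z+1\qquad\text{for all } y,z\in Y. \]
For a clique this is Lemma~\ref{lem:lifts}(1). In the other case, parts (3) and (1) give $\hat y\leq\hat t\leq \hat z+1$. Therefore the element $a=m\wedge(o+k-1)$ satisfies
\begin{equation}\label{eq:main}
o\leq a\leq m\leq\hat y\leq (m+1)\wedge(o+k)=a+1\qquad\text{for all } y\in Y.
\end{equation}
So the orbit $u$ of $a$ dominates $Y$. As $\hat u\leq a\leq o+k-1$, we have $d(x,u)\leq k-1$, and the triangle inequality forces equality. Taking $Y=\{y,z\}$ proves weak modularity. For conditionally complete $L$, we have also proved (T) and the first half of (Q).

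For the second half of (Q), note that by \eqref{eq:main} the orbit $s$ of $m$ dominates $Y$ as well. We have $\hat t-1\leq m\leq\hat t$ and $\hat s\leq m\leq o+k$. Thus $d(s,t)\leq 1$ and $d(x,s)\leq k$, which means that $s$ is a neighbour of $t$ in $S_k(x)$.
\end{proof}

\section{The lattice is itself a diagonal quotient}
\label{sec:lattice}

Again let $L$ be a lattice with a diagonal action.

\begin{thm}\label{thm:lattice}
The graph $\Gamma(L)$ is weakly modular. If $L$ is conditionally complete, then $\Gamma(L)$ satisfies \textup{(T)} and \textup{(Q)}.
\end{thm}

Give $L\times\Z$ the product order, and set $(a,i)+1=(a+1,i+1)$. Checking each coordinate, we see that this is a lattice with a diagonal action, and that it is conditionally complete when $L$ is. So the theorem follows from Theorem~\ref{thm:quotient} and the next lemma.

\begin{lem}
The graphs $\Gamma(L)$ and $X(L\times\Z)$ are isomorphic.
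\end{lem}

\begin{proof}
Each orbit in $L\times \Z$ contains exactly one element of the form $(a,0)$. For $a\neq b$, the orbits of $(a,0)$ and $(b,0)$ are adjacent if and only if
\[ (a,0)\leq(b+j,j)\leq(a+1,1) \]
for some $j\in\Z$. The second coordinate allows only $j=0$ and $j=1$. For $j=0$ the condition reads $b\in[a,a+1]$, and for $j=1$ it reads $a\in[b,b+1]$. This is the adjacency relation of $\Gamma(L)$.
\end{proof}

\section{Applications}

\subsection{Euclidean buildings}
\label{subsec:buildings}

Let $B$ be a Euclidean building of type $\widetilde A_n$. All distances are measured in $1$-skeleta. Since any two vertices lie in an apartment, $B$ is connected.

\begin{thm}\label{thm:building}
The $1$-skeleton of $B$ satisfies \textup{(T)} and \textup{(Q)}. In particular, it is weakly modular.
\end{thm}

We first spell out three standard facts.

\begin{lem}\label{lem:retraction}
Let $A$ be an apartment of $B$, and let $w$ be a vertex of $A$.
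\begin{enumerate}
\item The inclusion of $A$ in $B$ preserves distances.
\item There is a simplicial retraction $\rho\colon B\to A$ such that $d(w,\rho(y))=d(w,y)$ for every vertex $y$ of $B$.
\item Every clique of $B$ spans a simplex.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chamber $C$ of $A$ containing $w$, and let $\rho=\rho_{A,C}$. This map fixes $A$ and does not lengthen paths, which gives (1). Any vertex $y$ lies in an apartment $A'$ containing $C$, and $\rho$ restricts to an isomorphism $A'\to A$ fixing $w$. So (2) follows from (1), applied to $A$ and $A'$.

If a vertex $y$ is adjacent to all vertices of a simplex $\sigma$, then by (1) this remains true in an apartment containing $\sigma$ and $y$. As $\Sigma$ is flag, $\sigma\cup\{y\}$ is a simplex. By induction, finite cliques span simplices. In particular no clique has more than $n+1$ vertices, and (3) follows.
\end{proof}

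\begin{proof}[Proof of Theorem~\ref{thm:building}]
Apartments satisfy (T) and (Q), by Theorem~\ref{thm:quotient} for $L=\Z^{n+1}$, and they are isometrically embedded. A vertex $x$ and a clique $Y$ lie in a common apartment by Lemma~\ref{lem:retraction}(3), so $B$ satisfies (T).

For (Q), let $t\in S_{k+1}(x)$, and choose an apartment $A$ containing $x$ and $t$. The set of neighbours of $t$ in $S_k(x)$ is
\[ Y=\{y \mid d(x,y)\leq k \text{ and } d(t,y)\leq 1\}. \]
Condition (Q) in $A$ provides vertices $u\in S_{k-1}(x)\cap A$ and $s\in Y\cap A$, each of which dominates $Y\cap A$. Let $w$ be either of them, and let $\rho$ be the retraction given by Lemma~\ref{lem:retraction}(2). Since $\rho$ fixes $x$ and $t$ and does not increase distances, $\rho(Y)\subset Y\cap A$. Hence
\[ d(w,y)=d(w,\rho(y))\leq 1\qquad\text{for all } y\in Y. \]
So both $u$ and $s$ dominate $Y$.
\end{proof}

\begin{rmk}
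For Theorem~\ref{thm:building} alone, Section~\ref{sec:quotient} can be replaced by the following check in $\Sigma$, which is essentially Munro's \cite{Mun}. Translate $x$ to $0$, and represent each vertex $v$ by the vector whose smallest coordinate is $0$. Then $d(x,v)=\max_i v_i$: an edge changes this number by at most $1$, and if $v\neq 0$, subtracting $1$ from the largest coordinates decreases it.

If $y$ and $z$ are adjacent, then $y-z$ takes two consecutive values, and has both a coordinate $\leq 0$ and a coordinate $\geq 0$. Hence $|y_i-z_i|\leq 1$ for all $i$. A nonempty clique $Y\subset S_k(x)$ is therefore dominated by the vertex $u$ with $u_i=\min(k-1,\min_{y\in Y}y_i)$.

If $y\in S_k(x)$ is adjacent to $t\in S_{k+1}(x)$, then $t-y$ has a coordinate $\leq 0$ and a coordinate $\geq 1$, so $t-y\in\{0,1\}^{n+1}$. The set $Y$ of all such $y$ is therefore dominated by the vertices $s$ and $u$ with $s_i=\max(t_i-1,0)$ and $u_i=\min(s_i,k-1)$, and $s$ belongs to $Y$. In both cases $d(x,u)\leq k-1$, so $u\in S_{k-1}(x)$.
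\end{rmk}

\subsection{Weak Garside groups}

Let $(\mathcal C,\phi,\Delta)$ be a homogeneous categorical Garside structure in the sense of Bessis, with morphisms composed from left to right. We use the following facts from \cite[Section~2]{Bessis}. The category $\mathcal C$ embeds in its enveloping groupoid $\mathcal G$. The functor $\phi$ is an automorphism of $\mathcal C$, and the morphisms $\Delta_y\colon y\to\phi(y)$ form a natural transformation from the identity to $\phi$. The prefixes of the $\Delta_y$, called \emph{simple} morphisms, generate $\mathcal C$. Finally, the morphisms of $\mathcal C$ with a given source form a lattice for the prefix order.

Fix an object $x$, let $S$ be the set of simple morphisms, and let $L_x$ be the set of morphisms of $\mathcal G$ with source $x$. The group $G_x$ of morphisms from $x$ to $x$ in $\mathcal G$ is a \emph{weak Garside group}. Its \emph{weak Cayley graph} $\Cay(G_x,S)$ has vertex set $L_x$, with an edge joining $f$ to $fs$ for each nontrivial simple $s$ composable with $f$. For $f\in L_x$ with target $y$, set $f+1=f\Delta_y$. This is a bijection of $L_x$, and we write $\langle\Delta\rangle$ for the group it generates. When $\mathcal C$ has one object, $G_x$ is a Garside group and $\Cay(G_x,S)$ is its usual Cayley graph.

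\begin{thm}\label{thm:garside}
The graphs $\Cay(G_x,S)$ and $\Cay(G_x,S)/\langle\Delta\rangle$ are weakly modular.
\end{thm}

\begin{proof}
Order $L_x$ by setting $f\leq g$ if $f^{-1}g\in\mathcal C$. Naturality gives $(f+1)^{-1}(g+1)=\phi(f^{-1}g)$, so $f\mapsto f+1$ is an order automorphism, and clearly $f\leq f+1$. We have $g\in[f,f+1]$ exactly when $f^{-1}g$ is simple. For arbitrary $f,g\in L_x$, write $f^{-1}g$ as a product of $k$ morphisms, each simple or the inverse of a simple one. Then $f-k\leq g\leq f+k$, which is \eqref{eq:cofinal}.

It follows that $L_x$ is the increasing union of the sets $\{g \mid g\geq \mathrm{id}_x-j\}$ for $j\geq 0$. Each of them is isomorphic to the lattice of morphisms of $\mathcal C$ with a given source. Each is a sublattice of the next, because it consists of all elements above a fixed one. Hence $L_x$ is a lattice with a diagonal action. The two graphs in the statement are $\Gamma(L_x)$ and $X(L_x)$, so Theorems~\ref{thm:lattice} and~\ref{thm:quotient} apply.
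\end{proof}

\end{document}
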